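# Nonlinear long waves in the betaplane model: large time existence, Korteweg–de Vries limit and equatorial solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inviscid shallow water system on the equatorial betaplane, for waves of amplitude $\varepsilon$ and zonal length $1/\delta$. Hyperbolic theory controls such waves up to times of order $1/\varepsilon$, before their shape has changed. For data free of fast oscillations and satisfying Ripa's stability condition, which is automatic for small $\varepsilon$, we reach times of order $1/(\varepsilon\delta)$. We deduce two convergence results. For $\varepsilon=1$, the nonlinear equatorial long-wave system is wellposed and is the limit of the shallow water system. For $\varepsilon=\delta^2$, the flow splits, on the time scale $\delta^{-3}$ and until the Burgers breaking time, into a Kelvin wave governed by the Burgers equation and infinitely many Rossby waves governed by uncoupled Korteweg–de Vries equations. This proves the description proposed by Boyd in 1980. Finally we show that Boyd's first Rossby soliton is the leading term of an exact solitary wave.

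## 1. Introduction

Our goal is to follow long equatorial waves up to the time when nonlinearity and dispersion deform them. Take as units the equatorial radius of deformation and the speed of gravity waves. A wave of amplitude $\varepsilon$ and zonal length $1/\delta$ should steepen in a time $1/(\varepsilon\delta)$ and disperse in a time $\delta^{-3}$.

The rigorous asymptotic theory has so far dealt with the shorter time scale $1/\varepsilon$. I. Gallagher and L. Saint-Raymond [15] studied the waves, their resonances and the fast rotation limit for a viscous model. Inviscid limits were obtained by A. Dutrifoy and A. Majda [11, 12], by the same authors with S. Schochet [13], and by A. Dutrifoy [10]. B. Cheng and S. Schochet [9] recently treated the sphere. The work closest to ours is [11], where $\varepsilon=\delta$ and the limit is the *linear* long-wave system.

The later evolution was predicted by formal expansions. According to J. Boyd [4, 5] and P. Ripa [21], the Kelvin wave obeys the Burgers equation, while for $\varepsilon\sim\delta^2$ the Rossby waves obey Korteweg–de Vries (KdV) equations and form solitons; see also [6, 17]. For $\varepsilon\sim1$ one obtains a nonlinear balanced model, for which we refer to I. Chan and T. Shepherd [8]. As far as we know, none of these long-wave descriptions has been justified. The corresponding program for water waves is carried out in [1, 23].

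We prove the following results.

- Solutions exist up to times of order $1/(\varepsilon\delta)$, with uniform bounds (Theorem 1).
- The nonlinear long-wave system is wellposed and is the limit for $\varepsilon=1$ (Theorem 2).
- The Burgers and KdV description holds for $\varepsilon=\delta^2$, with all Rossby modes present (Theorem 3).
- Exact Rossby solitary waves exist (Theorem 4).

The obstacle is that a long wave varies slowly only in the zonal direction. Its meridional shear has size $\varepsilon$, so the usual energy estimate loses a factor $e^{C/\delta}$ on the time scale of interest. We use instead the functional introduced by Ripa [22] for the stability of steady zonal currents, in which the shear cancels exactly. We extend it to unsteady flows and to derivatives of all orders, using the commutation of the linear system with a modified harmonic oscillator, which goes back to [11, 13]. A stability criterion is used in a similar way for the hydrostatic Euler equations by E. Grenier [16] and by N. Masmoudi and T. K. Wong [19].

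Unlike [11, 15], we assume that the data carry no fast Poincaré waves. Every balanced profile satisfying Ripa's condition can be put in that form by a correction of relative size $\delta^2$ (Proposition 2.3). We do not treat unbalanced data, the evolution after breaking, or the stability of the solitons.

### 1.1. The model

With $x$ pointing east and $y$ pointing north, the depth $h$ and the velocity $\mathbf u$ solve
$$\partial_th+\nabla\cdot(h\mathbf u)=0,\qquad \partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+y\,(-\mathbf u_2,\mathbf u_1)+\nabla h=0\qquad\text{in }\mathbf R^2 .$$
We set $h=1+\eta(\delta t,\delta x,y)$ and $\mathbf u=(u,\delta w)(\delta t,\delta x,y)$. In the new variables, with $D=\partial_t+u\partial_x+w\partial_y$,
$$(SW_\delta)\qquad\begin{cases}D\eta+h(\partial_xu+\partial_yw)=0,\\ Du-yw+\partial_x\eta=0,\\ \delta^2Dw+yu+\partial_y\eta=0.\end{cases}$$
The nonlinear long-wave system is $(SW_0)$. From now on time is the rescaled one, so the time to be reached is $1/\varepsilon$.

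We write $\Phi=(\eta,u,w)$ and $U=(\eta,u)$, and we define
$$\omega(\Phi)=\delta^2\partial_xw-\partial_yu-y\eta,\qquad q=\frac{\omega(\Phi)}h,\qquad Q=y+q=\frac{y+\delta^2\partial_xw-\partial_yu}{h}.$$
The curl of the last two equations shows that the potential vorticity $Q$ is transported, that is,
$$Dq+w=0.\tag{1.1}$$

Fix $\alpha\in(0,1)$ and put $\sigma=\alpha-u$. *Ripa's condition* with margin $\kappa>0$ is
$$(R_\kappa)\qquad \partial_yQ\ge\kappa,\qquad \kappa\le\sigma\le\sqrt h-\kappa .$$
With $\alpha=1/2$ and $\kappa=1/4$, it holds as soon as $\eta,u,\partial_yq$ are uniformly small.

### 1.2. The Cauchy problem

We call $\partial_t,\partial_x$ the *tangential letters* and $\partial_y,y$ the *meridional letters*. A *word* $\Gamma$ is a product of $|\Gamma|$ letters. At a given time we set
$$|g|_k=\sum_{|\Gamma|\le k}\|\Gamma g\|_{L^2(\mathbf R^2)} .$$
We denote by $\|g\|_k$ the same sum over words without $\partial_t$, by $W^k$ the corresponding space, and by $W^\infty$ the intersection of the $W^k$. These are the analogues of the spaces $H^k_L$ of [15].

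Let $\psi_n$ be the normalized Hermite functions, so that $\mathcal H=-\partial_y^2+y^2$ satisfies $\mathcal H\psi_n=(2n+1)\psi_n$. In terms of Fourier–Hermite coefficients,
$$\|g\|_k^2\sim\sum_n\int(1+n+\xi^2)^k|\widehat g_n(\xi)|^2\,d\xi .\tag{1.2}$$
We have $\|\Gamma g\|_{L^\infty}\le C|g|_{|\Gamma|+2}$. Moreover $[\Gamma,g_1]g_2$ is a sum of terms $(\Gamma_1g_1)(\Gamma_2g_2)$, where $\Gamma_1$ is a nonempty word made of derivatives taken from $\Gamma$, and $\Gamma_2$ consists of the remaining letters.

For fixed $\delta>0$ the system is symmetric hyperbolic in $(2\sqrt h-2,u,\delta w)$. The Coriolis term is skew-symmetric, and $[\partial_y,y]=1$. The classical theory [18] therefore applies; see [11] for the weighted spaces. Data in $W^\infty$ with $\inf h>0$ generate a unique solution, smooth in time with values in $W^\infty$. It can be continued as long as $h$ is bounded below and $\Phi$ is bounded in $W^{1,\infty}(\mathbf R^2)$.

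We measure solutions by
$$N_s=|\eta|_s+|u|_s+\delta|w|_s+|\omega(\Phi)|_s .$$
At $t=0$, time derivatives are computed from the equations.

## 2. Equatorial long waves

In this section we describe the balanced states, and we construct data which generate no fast oscillation.

### 2.1. The geostrophic constraint and the slow modes

Let
$$\mathcal GU=yu+\partial_y\eta,\qquad \mathcal G^*\varphi=(-\partial_y\varphi,y\varphi),\qquad U^\sharp=(u,\eta).$$
We say that $U$ is *balanced* if $\mathcal GU=0$. Since $\mathcal G\mathcal G^*=\mathcal H$, the orthogonal projection onto balanced states is $\Pi=\mathrm{Id}-\mathcal G^*\mathcal H^{-1}\mathcal G$. It is bounded on every $W^k$.

Brackets $\langle\cdot,\cdot\rangle$ denote the scalar product in the variable $y$ alone. The following modes $e_n=(\eta_n,u_n)$ are the long Kelvin and Rossby waves of T. Matsuno [20].

**Lemma 2.1.** *Set $e_0=(\psi_0,\psi_0)/\sqrt2$, $c_0=1$, and for $n\ge1$*
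$$e_n=\frac{\big(\sqrt n\,\psi_{n+1}+\sqrt{n+1}\,\psi_{n-1},\ \sqrt n\,\psi_{n+1}-\sqrt{n+1}\,\psi_{n-1}\big)}{\sqrt{2(2n+1)}},\qquad c_n=-\frac1{2n+1}.$$
*Then $(e_n)_{n\ge0}$ is an orthonormal basis of the balanced states in $L^2(\mathbf R_y)^2$, and*
$$e_n^\sharp=c_ne_n+\mathcal G^*\varphi_n,\qquad \varphi_n=\frac{2\sqrt{n(n+1)}}{(2n+1)^{3/2}}\,\psi_n.\tag{2.1}$$

*Proof.* With $r=\eta+u$ and $\ell=\eta-u$, the constraint reads $(y+\partial_y)r=(y-\partial_y)\ell$. Recall that
$$(y+\partial_y)\psi_n=\sqrt{2n}\,\psi_{n-1},\qquad (y-\partial_y)\psi_n=\sqrt{2n+2}\,\psi_{n+1}.$$
On Hermite coefficients the constraint thus means that $r_0$ is free, $r_1=0$, and $\sqrt{n+1}\,r_{n+1}=\sqrt n\,\ell_{n-1}$ for $n\geq1$. This gives the basis. The map $\sharp$ changes $(r,\ell)$ into $(r,-\ell)$, so $\Pi e_n^\sharp=c_ne_n$. The same recurrences give $\mathcal H^{-1}\mathcal Ge_n^\sharp=\varphi_n$. ∎

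### 2.2. The meridional velocity

The system can be written
$$\partial_tU=\mathcal V(U)+\mathcal B(U)w,\qquad \mathcal GU=-\delta^2Dw,\tag{2.2}$$
where
$$\mathcal V(U)=-\big(\partial_x(hu),\,u\partial_xu+\partial_x\eta\big),\qquad \mathcal B(U)w=\big(-\partial_y(hw),\,(y-\partial_yu)w\big).$$
For $\delta=0$ the velocity $w$ is determined by the operator $\mathcal A(U)=\mathcal G\mathcal B(U)$.

**Lemma 2.2.** *Let $U\in W^\infty$ satisfy $(R_\kappa)$ with $\delta=0$. Then $\mathcal A(U)$ is invertible on $W^\infty$, and $\|\mathcal A(U)^{-1}g\|_k\le C\|g\|_k$, where $C$ depends on $k$, $\kappa$ and one norm of $U$.*

*Proof.* With $m=hw$ we have $\mathcal A(U)w=(-\partial_y^2+yQ)m=(\mathcal H+yq)m$. For each $x$ this is a bounded perturbation of $\mathcal H$. An integration by parts, using $hQ=y-\partial_yu$, gives
$$\int\big((\partial_ym)^2+yQm^2\big)dy=\int\big((\partial_ym)^2+2\sigma Qm\,\partial_ym+hQ^2m^2+\sigma\,\partial_yQ\,m^2\big)dy .$$
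Since $\sigma^2\le h$, the right-hand side is at least $\kappa^2\int m^2dy$. This proves invertibility and the $L^2$ bound. Zonal derivatives are estimated inductively by differentiating the equation. Meridional letters are then estimated from $\mathcal Hm=g-yqm$. ∎

### 2.3. Slow data

A family of data indexed by small $\delta$ is *slow of size $\varepsilon$* if $N_s(0)\le M_s\varepsilon$ for all $s$, with $M_s$ independent of $\delta$. This is the bounded derivative principle of G. Browning, A. Kasahara and H.-O. Kreiss [7]. Unless another norm is specified, $O(\lambda)$ denotes a function bounded by $C_k\lambda$ in each $W^k$.

**Proposition 2.3.** *Let $U^0,U^1\in W^\infty$ be balanced.*

- *If $U^0$ satisfies $(R_\kappa)$ with $\delta=0$, there is a slow family of size $1$ with $U_\delta(0)=U^0+O(\delta^2)$.*
- *There is a slow family of size $\delta^2$ with $U_\delta(0)=\delta^2U^1+O(\delta^4)$.*

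*Proof.* We treat both cases together, taking $U^0=0$ in the second one.

• We first solve (2.2) by a formal series $\sum\delta^{2k}t^j(U_{kj},w_{kj})$ with coefficients in $W^\infty$. The second equation prescribes $\mathcal GU_{kj}=g_{kj}$, where $g_{kj}$ depends only on the levels $k'<k$, and $g_{0j}=0$.

Assume these levels known. Take $U_{k0}=\mathcal G^*\mathcal H^{-1}g_{k0}$, adding $U^0$ if $k=0$ and $U^1$ if $k=1$. The first equation reads
$$(j+1)U_{k,j+1}=\mathcal B(U^0)w_{kj}+\text{terms already determined}.$$
By Lemma 2.2, exactly one $w_{kj}$ ensures $\mathcal GU_{k,j+1}=g_{k,j+1}$. This defines all coefficients by induction. If $U^0=0$, the level $k=0$ vanishes and $U_{10}=U^1$.

• By Borel's lemma there is a smooth $W^\infty$-valued function $\Phi^{\rm app}$ of $(\delta^2,t)$ with this Taylor series at the origin. Its residual in (2.2) vanishes there to infinite order.

Let $\Phi_\delta$ be the exact solution with data $\Phi^{\rm app}(\delta^2,0)$. Each use of the equations to compute a time derivative costs at most a factor $\delta^{-2}$. By induction on $j$, it follows that $\partial_t^j(\Phi_\delta-\Phi^{\rm app})=O(\delta^p)$ at $t=0$ for all $p$. Hence $\partial_t^j\Phi_\delta(0)$ is $O(1)$, and it is $O(\delta^2)$ if $U^0=0$. ∎

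## 3. Large time existence

This section contains the main estimate of the paper.

### 3.1. Statement of the result

**Theorem 1 (Large time existence).** *Given $\kappa,M>0$, there are $T,C>0$ with the following property. Let $\delta,\varepsilon\in(0,1]$, and consider data in $W^\infty$ satisfying $(R_\kappa)$ and $N_8(0)\le M\varepsilon$. Then the solution of $(SW_\delta)$ exists on $[0,T/\varepsilon]$, where it satisfies $(R_{\kappa/2})$ and*
$$N_8\le C\varepsilon .$$
*If moreover $N_s(0)\le M_s\varepsilon$ for all $s$, then $N_s\le C_s\varepsilon$ on the same interval, with $C_s$ independent of $\delta$ and $\varepsilon$.*

**Remark 3.1.**

- No relation between $\varepsilon$ and $\delta$ is assumed. In the original variables the time of existence is $T/(\varepsilon\delta)$. That order is optimal for such bounds (Remark 4.1).
- Theorems 1 and 2 also hold, with the same proofs, if $x$ is periodic as in [15].

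The theorem will follow from a tame estimate.

**Proposition 3.2.** *Let $s\ge8$ and $\delta\in(0,1]$. Assume that on $[0,t]$ a solution satisfies $(R_\kappa)$, $\|(\eta,u,q,\partial_yq)\|_{L^\infty}\le L_0$ and $N_{s-1}\le L_1$. Then*
$$N_s(t)\le C_0N_s(0)\exp\Big(C_1\int_0^tN_{s-1}\,dt'\Big),$$
*where $C_0$ depends only on $s,\kappa,L_0$, and $C_1$ depends only on $s,\kappa,L_0,L_1$.*

### 3.2. Ripa's functional for an unsteady flow

Let $\Phi$ be a smooth solution of $(SW_\delta)$ satisfying $(R_\kappa)$, where now $\delta\in[0,1]$. To any $\Psi=(\zeta,a,b)$, smooth in time with values in $W^\infty$, we associate the linearized potential vorticity
$$p=\frac{\omega(\Psi)-q\zeta}{h},\qquad\text{so that}\qquad hp+Q\zeta+\partial_ya=\delta^2\partial_xb.\tag{3.1}$$
We define
$$R_\Phi(\Psi)=\frac12\int\Big(\zeta^2+ha^2+\delta^2hb^2-2\sigma\zeta a+\frac{\sigma h^2}{\partial_yQ}\,p^2\Big)dxdy .$$
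By $(R_\kappa)$, this is equivalent to $\|(\zeta,a,\delta b,\omega(\Psi))\|_{L^2}^2$. The constants depend only on $\kappa$ and $\|(\eta,u,q,\partial_yq)\|_{L^\infty}$.

Define also the source terms
$$\begin{aligned}F_1&=D\zeta+h\partial_xa+\partial_y(hb),& F_2&=Da-(y-\partial_yu)b+\partial_x\zeta,\\ F_3&=\delta^2Db+ya+\partial_y\zeta,& F_4&=Dp+b\,\partial_yQ .\end{aligned}$$

**Lemma 3.3.** *Assume that $\eta,u,w,q$ and their derivatives of order at most two in $(t,x,y)$ are bounded pointwise by $\nu\le L$. Then*
$$\Big|\frac d{dt}R_\Phi(\Psi)-\int\Big((\zeta-\sigma a)F_1+(ha-\sigma\zeta)F_2+hbF_3+\frac{\sigma h^2}{\partial_yQ}\,pF_4\Big)\Big|\le C(\kappa,L)\,\nu\,R_\Phi(\Psi).$$

Note that $R_\Phi$ controls $\delta b$ but not $b$. A term such as $ab\,\partial_yu$ would therefore cost a factor $1/\delta$. The lemma says that all such terms cancel.

*Proof.* For any density $e$ we have $\frac d{dt}\int e=\int\big(De+e(\partial_xu+\partial_yw)\big)$. The second term is $O(\nu R_\Phi)$, and so are the terms where $D$ acts on a coefficient. There remains
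$$\int\Big((\zeta-\sigma a)D\zeta+(ha-\sigma\zeta)Da+hb\,\delta^2Db+\frac{\sigma h^2}{\partial_yQ}\,pDp\Big).$$
We substitute the definitions of the $F_i$. Besides the source terms, we find the zonal terms
$$-h\,\partial_x(\zeta a)+\tfrac12\sigma h\,\partial_x(a^2)+\tfrac12\sigma\,\partial_x(\zeta^2),$$
whose integral is $O(\nu R_\Phi)$, and the terms containing $b$. Integrating $\partial_y(hb)$ by parts, the latter give
$$\begin{aligned}&\int hb\Big(\partial_y(\zeta-\sigma a)+\Big(a-\frac{\sigma\zeta}h\Big)(y-\partial_yu)-ya-\partial_y\zeta-\sigma hp\Big)\\&\qquad=-\int\sigma hb\Big(\partial_ya+\frac{y-\partial_yu}h\,\zeta+hp\Big),\end{aligned}$$
because $\partial_y\sigma=-\partial_yu$. By (3.1) and the definition of $Q$, this equals
$$-\delta^2\int\sigma h\,b\,\partial_xb+\delta^2\int\sigma\,\partial_xw\,b\zeta=O(\nu R_\Phi).\qquad∎$$

### 3.3. The linear system and the harmonic oscillator

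Write $(SW_\delta)$ as $\partial_t\Phi+\mathcal L\Phi=f$, where
$$\mathcal L\Phi=\big(\partial_xu+\partial_yw,\ \partial_x\eta-yw,\ \delta^{-2}\mathcal GU\big),$$
$$f=-\big(\partial_x(\eta u)+\partial_y(\eta w),\ u\partial_xu+w\partial_yu,\ u\partial_xw+w\partial_yw\big).$$
A direct computation gives the first of the following identities, and (1.1) gives the second, where $\omega=\omega(\Phi)$:
$$\omega(\mathcal L\Psi)=b,\qquad \omega(f)=-\partial_x(u\omega)-\partial_y(w\omega)-\eta w.\tag{3.2}$$

Let $R_0(\cdot,\cdot)$ be the symmetric bilinear form associated with $R_\Phi$ for $\Phi=0$. The computation of Lemma 3.3, with $\nu=0$, shows that $R_0(\Psi,\mathcal L\Psi)=0$.

Following [11, 13], we introduce
$$\mathcal N\Psi=(\mathcal H\zeta-2a,\ \mathcal Ha-2\zeta,\ \mathcal Hb).$$
From $[\mathcal H,\partial_y]=-2y$ and $[\mathcal H,y]=-2\partial_y$ we get $\mathcal N\mathcal L=\mathcal L\mathcal N$ and $\omega(\mathcal N\Psi)=\mathcal H\omega(\Psi)$. Thus $\mathcal N$ is symmetric for $R_0$, and $R_0(\mathcal N^m\Psi,\mathcal L\Psi)=0$ for all $m$.

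In what follows $\Lambda$ denotes a meridional word. Set
$$[\Psi]_m=\sum_{|\Lambda|\le m}\|\Lambda(\zeta,a,\delta b,\omega(\Psi))\|_{L^2},$$
$$K_m(\Psi,\Psi')=\sum_{|\Lambda|=m}R_0(\Lambda\Psi,\Lambda\Psi')-R_0(\mathcal N^m\Psi,\Psi').$$
The form $K_m$ is symmetric, and $K_0=0$.

**Lemma 3.4.** *For $m\ge1$, and uniformly in $\delta$,*
$$|K_m(\Psi,\Psi')|\le C[\Psi]_m[\Psi']_{m-1},\qquad K_m(\Psi,\mathcal L\Psi)=-\sum_{|\Lambda|=m}R_0(\Lambda\Psi,[\mathcal L,\Lambda]\Psi).$$

*Proof.* The operators $\sum\Lambda^*\Lambda-\mathcal H^m$ and $\mathcal N^m-\mathcal H^m$ are combinations of meridional words of length at most $2m-2$, the second one with matrix coefficients acting on $(\zeta,a)$. Moreover $\omega(\Lambda\Psi)-\Lambda\omega(\Psi)$ is a combination of words of length at most $m-1$ applied to $\zeta$ and $a$.

Hence $K_m$ is a sum of scalar products between the components $(\zeta,a,\delta b,\omega)$ of $\Psi$ and those of $\Psi'$, with at most $2m-1$ letters in all. Integrating by parts gives the bound. The identity follows from $R_0(\Lambda\Psi,\mathcal L\Lambda\Psi)=0$ and $R_0(\mathcal N^m\Psi,\mathcal L\Psi)=0$. ∎

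### 3.4. Proof of Proposition 3.2

We write $N=N_s$ and $\nu=N_{s-1}$. In this proof $O(\cdot)$ refers to the $L^2$ norm, and the constants depend on $s,\kappa,L_0,L_1$.

• *Control of $w$.* We use successively
$$q=\frac\omega h,\qquad w=-\frac{\partial_tq+u\partial_xq}{\partial_yQ},\qquad \partial_yw=-\partial_xu-\frac{D\eta}h,\qquad yw=Du+\partial_x\eta .$$
Apply a word to one of these identities. In each resulting product, all factors but one receive at most half of the letters and are estimated in $L^\infty$. We obtain, first for $k=s-1$ and then for $k=s$,
$$|q|_k+|w|_{k-1}+|\partial_yw|_{k-1}+|yw|_{k-1}\le CN_k.\tag{3.3}$$

We call *admissible* the quantities $\Gamma\eta,\Gamma u,\Gamma q,\Gamma\omega,\delta\Gamma w$ with $|\Gamma|\le s$. We also call admissible $\Gamma w$ with $|\Gamma|\le s$, unless $\Gamma$ is purely tangential of length $s$. By (3.3), admissible quantities are $O(N)$.

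A product of two admissible quantities carrying at most $s+1$ letters in all is $O(\nu N)$. Indeed, since $s\ge8$, the shorter word has length at most $s-4$, so that factor is bounded by $C\nu$ in $L^\infty$.

• *The source terms.* Let $|\Gamma|\le s$, $\Psi=\Gamma\Phi$ and $\mathcal C=[\mathcal L,\Gamma]\Phi$. Put $X=u\partial_x+w\partial_y$. Applying $\Gamma$ to the system gives
$$\begin{aligned}F_1&=\mathcal C_1-[\Gamma,X]\eta+\Gamma w\,\partial_y\eta-[\Gamma,\eta\partial_x]u-[\Gamma,\eta\partial_y]w,\\ F_2&=\mathcal C_2-[\Gamma,X]u+\Gamma w\,\partial_yu,\\ F_3&=\delta^2\mathcal C_3-\delta^2[\Gamma,X]w .\end{aligned}$$
In $F_1$ and $F_2$, the only factor which may fail to be admissible is $\Gamma w$. When it does, the term of $[\Gamma,X]$ containing it cancels with the term that follows. In $F_3$, one power of $\delta$ makes all factors admissible. Therefore
$$F_1=\mathcal C_1+O(\nu N),\qquad F_2=\mathcal C_2+O(\nu N),\qquad F_3=\delta^2\mathcal C_3+O(\delta\nu N).\tag{3.4}$$

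• *The potential vorticity.* The definition of $p$ gives
$$p=\Gamma q+\frac{\rho(\Phi)+G}h,$$
where
$$\rho(\Phi)=\omega(\Gamma\Phi)-\Gamma\omega(\Phi),\qquad G=\Gamma(\eta q)-\eta\Gamma q-q\Gamma\eta .$$
We treat the three contributions in turn. By (1.1) and the same cancellation as above,
$$D\Gamma q+\Gamma w\,\partial_yQ=-[\Gamma,X]q+\Gamma w\,\partial_yq=O(\nu N).$$

Next, $G$ is a sum of products $(\Gamma_1\eta)(\Gamma_2q)$ with $|\Gamma_1|+|\Gamma_2|\le s$ and $|\Gamma_i|\le s-1$. If $\Gamma$ contains only derivatives, this is the Leibniz formula. If $\Gamma$ contains the letter $y$, one also moves that letter onto $q$ in the term $q\Gamma\eta$. Hence $D(G/h)=O(\nu N)$.

Finally, $\rho(\Phi)$ is a combination of words of length at most $s-1$ applied to $\eta$ and $u$. So
$$D(\rho(\Phi)/h)=\rho(\partial_t\Phi)+O(\nu N)=-\rho(\mathcal L\Phi)+O(\nu N).$$
By (3.2), $\omega(\mathcal C)=\Gamma w-\omega(\Gamma\mathcal L\Phi)=-\rho(\mathcal L\Phi)$. We conclude that
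$$F_4=\omega(\mathcal C)+O(\nu N).\tag{3.5}$$

• *The energy identity for one word.* If $\Gamma$ is tangential, then $\mathcal C=0$. Otherwise $b=\Gamma w$ is admissible, and $\mathcal C_1,\mathcal C_2,\delta^2\mathcal C_3,\omega(\mathcal C)$ are combinations of admissible quantities.

We insert (3.4) and (3.5) in Lemma 3.3. In the terms containing $\mathcal C$, replacing $h,\sigma,\partial_yQ,p$ by $1,\alpha,1,\omega(\Psi)$ costs $O(\nu N^2)$. Therefore
$$\frac d{dt}R_\Phi(\Gamma\Phi)=2R_0(\Gamma\Phi,[\mathcal L,\Gamma]\Phi)+O(\nu N^2).\tag{3.6}$$

• *Removal of the linear commutators.* Let $Z$ denote tangential words. For $0\le m\le s$ define
$$E_m=\sum_{|Z|\le s-m}\Big(\sum_{|\Lambda|=m}R_\Phi(\Lambda Z\Phi)-K_m(Z\Phi,Z\Phi)\Big).$$
Since $\partial_tZ\Phi=-\mathcal LZ\Phi+Zf$, Lemma 3.4 gives
$$\frac d{dt}K_m(Z\Phi,Z\Phi)=2\sum_{|\Lambda|=m}R_0(\Lambda Z\Phi,[\mathcal L,\Lambda Z]\Phi)+2K_m(Z\Phi,Zf).$$
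For $m\geq1$, the expressions of $f$ and $\omega(f)$ show that $[Zf]_{m-1}\le C\nu N$. Subtracting from (3.6), we get
$$\frac{dE_m}{dt}\le C\nu N^2 .$$

• *Conclusion.* Let $Y_m=\sum_{|Z|\le s-m}[Z\Phi]_m^2$ and $Y_{-1}=0$, so that $\sum_mY_m\sim N^2$. The coercivity of $R_\Phi$ and Lemma 3.4 give
$$C^{-1}Y_m-CY_{m-1}\le E_m\le CY_m,$$
where now $C$ depends only on $s,\kappa,L_0$. For $\theta>0$ small in terms of that constant, $E=\sum_m\theta^mE_m$ is equivalent to $N^2$. Since $dE/dt\le C_1\nu E$, Gronwall's lemma proves the proposition. ∎

### 3.5. Proof of Theorem 1

Choose $L_0=L_0(\kappa,M)$ such that $\|(\eta,u,q,\partial_yq)\|_{L^\infty}\le L_0-1$ at $t=0$. Let $C_0$ be given by Proposition 3.2 for $s=8$ and the margin $\kappa/2$.

Consider the largest subinterval of $[0,T/\varepsilon]$ starting at $0$ on which the solution exists and satisfies $(R_{\kappa/2})$, the bound $L_0$, and $N_8\le2C_0M\varepsilon$. There the time derivatives of $\eta,u,q,\partial_yq$ are bounded pointwise by $C\varepsilon$, so these functions vary by at most $CT$. Proposition 3.2 gives $N_8\le C_0M\varepsilon e^{CT}$.

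For $T$ small, all three bounds are strictly improved. By the continuation criterion, the subinterval is the whole of $[0,T/\varepsilon]$. The higher norms are bounded by induction on $s$, again by Proposition 3.2. ∎

## 4. Convergence results

We now identify the limit in the two distinguished regimes, $\varepsilon=1$ and $\varepsilon=\delta^2$.

### 4.1. Convergence towards the nonlinear long-wave system

**Theorem 2 (The nonlinear long-wave limit).** *Let $U^0\in W^\infty$ be balanced and satisfy Ripa's condition with $\delta=0$.*

- *For some $T>0$, the system $(SW_0)$ has a solution $\Phi\in C^\infty([0,T];W^\infty)$ with $U(0)=U^0$, satisfying Ripa's condition with a uniform margin.*
- *Let $\Phi$ be any such solution, on any interval $[0,T]$. Consider a slow family of size $1$ with $U_\delta(0)=U^0+O(\delta^2)$. For small $\delta$ the solutions $\Phi_\delta$ exist on $[0,T]$ and converge to $\Phi$ in $C^\infty([0,T];W^\infty)$, with*
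$$\sup_{[0,T]}\|U_\delta-U\|_{L^2}\le C\delta^2 .$$
*In particular $\Phi$ is unique.*

*Proof.* • *Existence.* Proposition 2.3, Theorem 1 and (3.3) provide solutions $\Phi_\delta$ bounded in $C^\infty([0,T];W^\infty)$, with $T$ independent of $\delta$. By Ascoli's theorem a subsequence converges locally with all its derivatives. The limit has the required properties.

• *The error estimate.* Let $\Phi$ satisfy $(R_\kappa)$ on $[0,T]$. We first work on an interval on which $\Phi_\delta$ satisfies $(R_{\kappa/4})$ and $N_7\le K$. By Proposition 3.2 and (3.3), all the norms $|\Phi_\delta|_k$ are then bounded uniformly in $\delta$.

Set
$$\tilde U=U_\delta+\delta^2\mathcal G^*\mathcal H^{-1}(D_\delta w_\delta),\qquad \tilde\Phi=(\tilde U,w_\delta),$$
where $D_\delta$ is the material derivative of $\Phi_\delta$. Then $\tilde U$ is exactly balanced, and $\tilde\Phi$ solves the first two equations of $(SW_0)$ up to $O(\delta^2)$. Its potential vorticity $\tilde Q=y+\tilde q$, computed with $\delta=0$, satisfies (1.1) up to $O(\delta^2)$.

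Let $\Psi=\tilde\Phi-\Phi=(\zeta,a,b)$. Applying $\mathcal G$ to the evolution equations gives
$$\mathcal A(\tilde U)w_\delta+\mathcal G\mathcal V(\tilde U)=O(\delta^2),\qquad \mathcal A(U)w+\mathcal G\mathcal V(U)=0 .$$
By Lemma 2.2 it follows that
$$\|b\|_k\le C\big(\|(\zeta,a)\|_{k+2}+\delta^2\big).\tag{4.1}$$

We apply Lemma 3.3 around $\Phi$, with $\delta=0$. Here $p=(\tilde h/h)(\tilde q-q)$ and $F_3=0$. Up to $O(\delta^2)$, the other sources are
$$\begin{aligned}F_1&=-a\partial_x\eta-\zeta(\partial_xu+\partial_yw)-\partial_x(\zeta a)-\partial_y(\zeta b),\\ F_2&=-a\partial_xu-a\partial_xa-b\partial_ya,\\ F_4&=(\tilde q-q)D(\tilde h/h)-(\tilde h/h)\,a\partial_x\tilde q+\big(\partial_yQ-(\tilde h/h)\partial_y\tilde Q\big)b .\end{aligned}$$
Each term is either bounded in $L^2$ by $CR_\Phi(\Psi)^{1/2}$, or quadratic in $\Psi$. By (4.1) and (1.2), the quadratic terms are bounded in $L^2$ by
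$$C\big(\|(\zeta,a)\|_5^2+\delta^2\big)\le C\big(\|(\zeta,a)\|_0\|(\zeta,a)\|_{10}+\delta^2\big)\le C\big(R_\Phi(\Psi)^{1/2}+\delta^2\big).$$
Hence $\frac d{dt}R_\Phi(\Psi)\le C(R_\Phi(\Psi)+\delta^4)$. Initially $R_\Phi(\Psi)\le C\delta^4$, so the same bound holds on the whole interval.

• *Continuation.* For small $\delta$ the data satisfy $(R_{\kappa/2})$. By Theorem 1, if $K$ is large, the maximal interval of the previous step has length bounded below. We also take $K$ larger than twice the supremum of $N_7$ for $\Phi$.

The error estimate, (4.1) and interpolation in space and time show that $|\Phi_\delta-\Phi|_k\to0$ uniformly on that interval, for all $k$. For small $\delta$ the two assumptions are thus strictly improved, and the interval is $[0,T]$. ∎

### 4.2. Convergence towards the Burgers and Korteweg–de Vries equations

The envelope equations are
$$\partial_\tau B_n+\mu_nB_n\partial_xB_n+\gamma_n\partial_x^3B_n=0,\qquad n\ge0,\tag{4.2}$$
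with
$$\gamma_n=-\frac{4n(n+1)}{(2n+1)^4},\qquad \mu_n=\int\Big(\frac32u_n(\eta_n^2+u_n^2)+\frac{c_n}2\eta_n(\eta_n^2-u_n^2)\Big)dy .$$
For the Kelvin mode, $\gamma_0=0$ and $\mu_0=3\cdot2^{-3/2}\int\psi_0^3>0$. For the first Rossby mode,
$$e_1=\frac{(2y^2+1,\ 2y^2-3)\,\psi_0}{\sqrt{12}},\qquad\gamma_1=-\frac8{81},\qquad \mu_1=-\frac{271}9\,I,\tag{4.3}$$
where $I=12^{-3/2}\int\psi_0^3$. To compute $\mu_1$, one uses that the mean values of $y^2,y^4,y^6$ for the weight $\psi_0^3$ are $1/3,1/3,5/9$.

**Theorem 3 (The Burgers and KdV limit).** *Let $U^1\in W^\infty$ be any balanced profile, and let $B_n$ solve (4.2) with $B_n(0)=\langle U^1,e_n\rangle$. Let*
$$T^*=\Big(\mu_0\sup_x\big(-\partial_xB_0(0,x)\big)\Big)^{-1}\in(0,+\infty]$$
*be the breaking time of $B_0$. Consider a slow family of size $\delta^2$ with $U_\delta(0)=\delta^2U^1+O(\delta^3)$; one exists by Proposition 2.3.*

*Then for every $T<T^*$ and $\delta$ small enough, the solution of $(SW_\delta)$ exists on $[0,T/\delta^2]$, and for all $k$*
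$$\sup_{0\le t\le T/\delta^2}\Big\|\delta^{-2}U_\delta(t)-\sum_{n\ge0}B_n(\delta^2t,x-c_nt)\,e_n(y)\Big\|_k\le C_k\,\delta .$$

**Remark 4.1.**

- In the original variables the approximation holds up to the time $T\delta^{-3}$. The profile is not assumed small, and it may contain infinitely many modes, whose speeds accumulate at $0$.
- If the Kelvin component of $U^1$ vanishes, then $T$ is arbitrary. In particular every collision of finitely many KdV solitons in the first Rossby mode is reproduced by smooth shallow water flows.
- If it does not vanish, $\|\partial_xB_0\|_{L^\infty}$ is unbounded as $\tau\to T^*$. The uniform bounds of Theorem 1 then fail on $[0,T^*/\varepsilon)$.
- For even $n\ge2$ we have $\mu_n=0$ by parity. Boyd's modified KdV equation for these modes concerns larger amplitudes, and we do not address it.

*Proof.* We may take $\alpha=1/2$. We call a sequence of functions of $x$ *rapid* if it is bounded by $C_k(1+n)^{-k}$ in $H^k(\mathbf R)$ for every $k$, uniformly in time and $\delta$. By (1.2), the coefficients $\langle U,e_n\rangle$ of a bounded family in $W^\infty$ are rapid. Conversely, a rapid sequence is the sequence of coefficients of a bounded family in $W^\infty$.

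• *The envelopes are rapid on $[0,T]$.* Each $B_n$ is bounded in every $H^k$ on $[0,T]$. For $n=0$ this follows from the method of characteristics. For $n\ge1$ it is the global wellposedness of KdV in $H^k$, $k\ge2$, due to J. Bona and R. Smith [2].

Moreover
$$\frac d{d\tau}\|B_n\|_{H^k}\le C_k|\mu_n|\,\|B_n\|_{H^2}\|B_n\|_{H^k}.$$
Since $\mu_n$ grows at most polynomially, $|\mu_n|\|B_n(0)\|_{H^2}\to0$. For $n$ larger than some $n_0(T)$, the inequality with $k=2$ shows that the $H^2$ norm at most doubles. It then gives $\|B_n(\tau)\|_{H^k}\le C_k\|B_n(0)\|_{H^k}$ for all $k$.

• *The equations on the modes.* We drop the index $\delta$. We work on an interval $[0,t_0]$, with $t_0\le T/\delta^2$, on which $N_7\le K\delta^2$. For small $\delta$ the condition $(R_{1/4})$ holds there. By Proposition 3.2 and (3.3), $\Phi$ and all its time derivatives are $O(\delta^2)$. In this step all remainders are also bounded together with their time derivatives.

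The system reads
$$\partial_tU+\partial_xU^\sharp-\mathcal G^*w=(f_1,f_2)=O(\delta^4),\qquad \mathcal GU=-\delta^2Dw=O(\delta^4).\tag{4.4}$$
Let $A_n=\delta^{-2}\langle U,e_n\rangle$. The second equation controls $(\mathrm{Id}-\Pi)U$. Applying $\mathcal H^{-1}\mathcal G$ to the first one and using (2.1), we obtain
$$U=\delta^2\sum_nA_ne_n+O(\delta^4),\qquad w=\delta^2\sum_n\partial_xA_n\,\varphi_n+O(\delta^4).\tag{4.5}$$
Projecting (4.4) onto $e_n$ gives
$$(\partial_t+c_n\partial_x)A_n-\partial_x\langle Dw,\varphi_n\rangle=\delta^{-2}\langle(f_1,f_2),e_n\rangle .$$
In particular $\delta^{-2}(\partial_t+c_n\partial_x)A_n$ is rapid.

We now insert (4.5). The $\varphi_n$ are orthogonal and $c_n\|\varphi_n\|_{L^2}^2=\gamma_n$, so
$$(\partial_t+c_n\partial_x)A_n+\delta^2\gamma_n\partial_x^3A_n+\delta^2\sum_{m,l}\mu_{nml}A_m\partial_xA_l=\delta^4r_n,\tag{4.6}$$
where $(r_n)$ is rapid and
$$\mu_{nml}=\int\Big(\big(\eta_mu_l+\eta_lu_m+(\eta_m\varphi_l)'\big)\eta_n+\big(u_mu_l+\varphi_lu_m'\big)u_n\Big)dy .$$
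Integrating by parts and using $\varphi_n'=c_n\eta_n-u_n$, which is part of (2.1), we find $\mu_{nnn}=\mu_n$. Inserting powers of $\mathcal H$ gives, for every $k$,
$$|\mu_{nml}|\le C_k(1+n)^{-k}\big((1+m)(1+l)\big)^{k+2}.$$
Also $|c_m-c_l|^{-1}\le(2m+1)(2l+1)$ for $m\neq l$. All the series below therefore converge and define rapid sequences.

• *Waves with different speeds hardly interact.* Let $m\ne l$, $g_1=\partial_x^iA_m$ and $g_2=\partial_x^jA_l$. We use an interaction functional of the type introduced by Glimm and Bony (see [3]):
$$\mathcal I(t)=\iint_{x<x'}g_1(t,x)^2g_2(t,x')^2\,dxdx' .$$
For every $k$, both $\mathcal I$ and
$$\delta^{-2}\Big(\frac{d\mathcal I}{dt}-(c_l-c_m)\int g_1^2g_2^2\,dx\Big)$$
are bounded by $C(1+m)^{-k}(1+l)^{-k}$. Since $\delta^2t_0\le T$, a bound of the same form holds for $\int_0^{t_0}\|g_1g_2\|_{L^2}^2dt$. The Cauchy–Schwarz inequality in time now gives, for every $k$,
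$$\delta^2\int_0^{t_0}\|A_m\partial_xA_l\|_{H^k}\,dt\le C_k\,\delta\,(1+m)^{-k}(1+l)^{-k}.\tag{4.7}$$

• *The forcing of one mode by another is nonresonant.* The terms of (4.6) with $m=l\ne n$ are removed by setting
$$\tilde A_n=A_n+\delta^2\sum_{m\ne n}\frac{\mu_{nmm}}{2(c_n-c_m)}A_m^2 .$$
Indeed $(\partial_t+c_n\partial_x)A_m^2=2(c_n-c_m)A_m\partial_xA_m$, up to $\delta^2$ times a rapid sequence. Together with (4.7), this yields
$$(\partial_t+c_n\partial_x)\tilde A_n+\delta^2\big(\gamma_n\partial_x^3\tilde A_n+\mu_n\tilde A_n\partial_x\tilde A_n\big)=\tilde r_n,$$
where $\int_0^{t_0}\|\tilde r_n\|_{H^k}dt\le C_k\delta(1+n)^{-k}$ for every $k$.

The function $B_n(\delta^2t,x-c_nt)$ solves the same equation with zero right-hand side. For $k\ge2$, the difference $d_n$ of the two functions satisfies
$$\frac d{dt}\|d_n\|_{H^k}\le C_k\delta^2|\mu_n|\big(\|\tilde A_n\|_{H^{k+1}}+\|B_n\|_{H^{k+1}}\big)\|d_n\|_{H^k}+\|\tilde r_n\|_{H^k}.$$
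The coefficient of $\|d_n\|_{H^k}$ is at most $C\delta^2$, uniformly in $n$. By Gronwall's lemma and the assumption on the data, $(d_n/\delta)$ is rapid. In view of (4.5), this is the announced estimate on $[0,t_0]$, with constants depending on $K$.

• *Continuation.* By (4.4), $\partial_t^jU=(-\Pi\,\sharp\,\partial_x)^jU+O(\delta^4)$. Moreover $\delta w=O(\delta^3)$ and $\omega=-\partial_yu-y\eta+O(\delta^4)$, together with their time derivatives. Hence
$$N_7\le C\|U\|_8+C(K)\delta^3\le K_0\delta^2+C(K)\delta^3,$$
where $K_0$ depends only on the envelopes on $[0,T]$. Choose $K>\max(2K_0,M_7)$. For small $\delta$ the assumption $N_7\le K\delta^2$ holds initially and is strictly improved. It therefore holds up to the time $T/\delta^2$. ∎

## 5. Solitary waves

For $n=1$, equation (4.2) has the soliton $B(x-4\gamma_1\tau)$, where
$$B(x)=\frac{12\gamma_1}{\mu_1}\,\mathrm{sech}^2x .$$
Theorem 3 follows it for a long but finite time. We now show that it corresponds to a wave of permanent form, with no radiating tail.

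**Theorem 4 (Exact Rossby solitons).** *Let $s\ge4$ and $c=\frac13+\frac{32}{81}\delta^2$. For $\delta$ small enough, $(SW_\delta)$ has a solution $\Phi(x+ct,y)$, with $U\in W^s$ and $w\in W^{s-1}$, such that*
$$\|U-\delta^2B(x)e_1(y)\|_s\le C\delta^3 .$$

*Proof.* We reduce the problem to a scalar equation of Long's type. We then use a fixed point argument with converging Fourier multipliers, in the manner of G. Friesecke and R. Pego [14].

• *Reduction to an equation on $q$.* It is enough to solve
$$h(u+c)=c(1+\partial_yq),\qquad hw=-c\,\partial_xq,\tag{5.1}$$
$$\eta+cu+\tfrac12(u^2+\delta^2w^2)+c\big(yq+\tfrac12q^2\big)=0,\tag{5.2}$$
$$hq+y\eta+\partial_yu-\delta^2\partial_xw=0.\tag{5.3}$$
Indeed (5.1) implies the conservation of mass, and (5.3) says that $Q=y+q$ is the potential vorticity. Using both, the derivatives of (5.2) in $x$ and in $y$ are the two momentum equations.

Let $z=J_\delta q=(q,yq,\partial_yq,\delta\partial_xq)$. For small $z$ and $c$ near $1/3$, equations (5.1) and (5.2) determine $(\eta,u,\delta w)$ as analytic functions of $(z,c)$. Their linear parts in $z$ are
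$$\Big(-\frac{c(z_2+cz_3)}{1-c^2},\ \ \frac{c(z_3+cz_2)}{1-c^2},\ \ -cz_4\Big).$$
Denote by $(\hat\eta,\hat u,\hat v)=O(|z|^2)$ the remainders. Then (5.3) becomes
$$P_\delta q=J_\delta^*F(J_\delta q),$$
where
$$P_\delta=\mathcal H-\frac1c-(1-c^2)\delta^2\partial_x^2,\qquad F=\frac{1-c^2}c\,(\eta z_1,\ \hat\eta,\ -\hat u,\ \hat v).$$

We look for $q$ even in $x$ and odd in $y$. Let $\mathcal X\subset(W^s)^4$ be the closed subspace with the corresponding parities of $z$. It is preserved by $F$, because $\eta$ and $u$ are even in $z_1$ and in $z_4$, while $\delta w$ is even in $z_1$ and odd in $z_4$. Writing $z=\delta^2Z$, we must solve in $\mathcal X$
$$Z=\mathcal M_\delta F_\delta(Z),\qquad \mathcal M_\delta=\delta^2J_\delta P_\delta^{-1}J_\delta^*,\qquad F_\delta(Z)=\delta^{-4}F(\delta^2Z).\tag{5.4}$$
Any solution is of the form $J_\delta Z_1$, so it yields the solution $q=\delta^2Z_1$.

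• *The limit $\delta\to0$.* As $W^s$ is an algebra, $F_\delta=F_0+O(\delta^2)$ in $C^1$ on bounded subsets of $\mathcal X$. Here $F_0$ is the quadratic part of $F$ at $c=1/3$.

Only odd Hermite indices occur. On the mode $(n,\xi)$, the operator $P_\delta$ is the multiplication by
$$2n+1-\frac1c+(1-c^2)\delta^2\xi^2 .$$
For $n\ge3$ this is at least $C^{-1}(1+n+\delta^2\xi^2)$. By (1.2), these modes contribute $O(\delta^2)$ to the norm of $\mathcal M_\delta$. For $n=1$ the multiplier equals $\frac89\delta^2(4+\xi^2)(1+O(\delta^2))$, uniformly in $\xi$.

Consequently $\mathcal M_\delta=\mathcal M_0+O(\delta)$ in operator norm on $\mathcal X$, where
$$\mathcal M_0=\tfrac98\,J_0\,\pi_1(4-\partial_x^2)^{-1}J_0^*$$
and $\pi_1$ is the projection onto $\psi_1$.

• *The limit equation.* Let $q_1=-u_1'-y\eta_1=-8y\psi_0/\sqrt{12}$. It is a multiple of $\psi_1$, and $\|q_1\|_{L^2}^2=8/3$. The range of $\mathcal M_0$ lies in the closed subspace
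$$\mathcal X_0=\{\,V(x)J_0q_1\ :\ V\in H^s(\mathbf R)\text{ even}\,\}.$$
For $z=VJ_0q_1$ and $c=1/3$, the linear part of $(\eta,u)$ is $Ve_1$, since
$$\eta_1+cu_1=-cyq_1,\qquad u_1+c\eta_1=cq_1' .$$
By (5.1) and (5.2), the quadratic parts satisfy
$$\hat\eta+c\hat u=-\tfrac12(u_1^2+cq_1^2)V^2,\qquad \hat u+c\hat\eta=-\eta_1u_1V^2 .$$
Combining these four identities,
$$\int\big(V^2\eta_1q_1^2+\hat\eta\,yq_1-\hat u\,q_1'\big)dy=\frac32V^2\int\eta_1(q_1^2+3u_1^2)\,dy=\frac{271}2\,IV^2 .$$
Since $(1-c^2)/c=8/3=\|q_1\|_{L^2}^2$, the equation $Z=\mathcal M_0F_0(Z)$ reduces, by (4.3), to
$$4V-V''=\frac98\cdot\frac{271}2\,IV^2=\frac{\mu_1}{2\gamma_1}V^2 .$$
It is solved by $V=B$. Set $Z^0=BJ_0q_1$.

• *Conclusion.* On $\mathcal X_0$, the operator $\mathrm{Id}-\mathcal M_0F_0'(Z^0)$ acts as
$$V\longmapsto V-(4-\partial_x^2)^{-1}(12\,\mathrm{sech}^2x\;V).$$
This is a compact perturbation of the identity. It is injective, because the $L^2$ kernel of $-\partial_x^2+4-12\,\mathrm{sech}^2x$ is spanned by the odd function $B'$. Hence it is invertible on $\mathcal X_0$. It is then invertible on $\mathcal X$, since $\mathcal M_0$ maps $\mathcal X$ into $\mathcal X_0$.

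The contraction principle now gives a solution of (5.4) with $\|Z-Z^0\|_s\le C\delta$. The estimate on $U$ follows, and $w=-c\,\partial_xq/h$ belongs to $W^{s-1}$. ∎
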